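\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\mathsf a}

\begin{document}

\title[Liminf laws for Markov processes]{Liminf laws of the iterated logarithm for arbitrary Markov processes: exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
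We prove that for every strong Markov process with right-continuous paths in a separable metric space, the constant in a Chung-type liminf law at zero is the critical value of an integral of small ball probabilities, for all starting points outside a set of zero potential. Nothing is assumed about exit times, jumps or heat kernels. The exceptional set cannot be omitted, but it is empty under a local overlap condition. The formula also holds at infinity for random walks in stationary random environments. As an application, mean exit time estimates alone imply the liminf law at almost every point for symmetric Hunt processes on doubling spaces. For a prescribed starting point, we remove two of the four assumptions in a theorem of Cho, Kim and Lee and obtain optimal bounds for its constant.
\end{abstract}

\maketitle

\section{Introduction and general results}\label{s:intro}

Let $W$ be a standard Brownian motion on $\R$. Chung's law of the iterated logarithm (LIL) states that
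\begin{equation}\label{e:chung}
\liminf_{t\to0\ (\text{resp. }t\to\infty)}\frac{\sup_{s\le t}|W_s|^2}{t/\log|\log t|}=\frac{\pi^2}{8}\quad\text{a.s.}
\end{equation}
The constant is the value of $a$ at which the integral of $\Pp(\sup_{s\le t}|W_s|^2\le at/\log|\log t|)$ against $dt/t$ passes from convergence to divergence.

The large time law goes back to Chung \cite{Ch}, and was proved for random walks with finite variance by Jain and Pruitt \cite{JP}. Taylor \cite{T} treated stable processes, and Dupuis \cite{Du} and Wee \cite{Wee} treated wide classes of L\'evy processes. Aurzada, D\"oring and Savov \cite{ADS} showed how to pass from small ball estimates for a L\'evy process to its liminf law. There are also results for diffusions on fractals \cite{BK,FST}, L\'evy-type processes \cite{KS}, symmetric jump processes \cite{KKW} and random conductance models \cite{KN}. The most general theorem known to us is due to Cho, Kim and Lee \cite{CKL}. Under four assumptions, recalled below, they prove that the liminf is positive and finite. They do not identify it.

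In these works the divergence half of the Borel--Cantelli argument rests on independent increments, or on estimates that are uniform in the starting point. The purpose of this paper is to show that at almost every starting point neither is needed. The description of the constant in \eqref{e:chung} is valid for all Markov processes. We also determine how it can fail at a single point, and weaken the assumptions of \cite{CKL} for a prescribed starting point.

\medskip

Throughout, $(M,d)$ is a separable metric space and $M_\partial=M\cup\{\partial\}$, where the cemetery $\partial$ is an isolated point at infinite distance from $M$. We consider a normal strong Markov process $X=(\Omega,\sF_t,X_t,\theta_t;\Pp^x)$ on $M_\partial$ with right-continuous paths, a Borel transition function and the usual augmented filtration. This includes all Borel standard processes. Let $B(x,r)$ be the open ball and $\tau_D$ the first exit time from $D$. Set
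\[
\psi(x,r):=\E^x[\tau_{B(x,r)}],\qquad X_t^*(x):=\sup_{0\le s\le t}d(x,X_s),\qquad X^*_t:=X_t^*(X_0).
\]
We call $X$ \emph{conservative} if $X_t^*<\infty$ a.s.\ for every $t$ and every starting point in $M$. A Borel set $N\subset M$ has \emph{zero potential} if $\E^z\int_0^\infty\1_N(X_t)\,dt=0$ for all $z\in M$.

The assumptions at zero in \cite{CKL} concern an open set $U\subset M$. They require, with constants $C_1,C_2>1$ and $C_3,\dots,C_7>0$, that for all $x\in U$ and $0<r<R_0\wedge C_0\,d(x,M\setminus U)$,
\begin{gather}
C_1^{-1}\psi(y,r)\le\psi(x,r)\le C_1\psi(y,r)\quad\text{for all }y\in B(x,r),\tag{A1}\label{A1}\\
\psi(x,0+)=0,\qquad \psi(x,r)\le C_2\psi(x,r/2),\tag{A2}\label{A2}\\
J(x,M_\partial\setminus B(x,r))\le C_3/\psi(x,r),\tag{A3}\label{A3}\\
C_4e^{-C_5n}\le\Pp^x\big(\tau_{B(x,r)}\ge n\psi(x,r)\big)\le C_6e^{-C_7n}\quad\text{for all }n\ge1.\tag{A4}\label{A4}
\end{gather}
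Here $J$ is the L\'evy measure of $X$, whose existence we do not assume. Theorem 1.2 of \cite{CKL} says that under \eqref{A1}--\eqref{A4} there are $0<a_1\le a_2<\infty$ such that, for all $x\in U$,
\begin{equation}\label{e:CKL}
\liminf_{t\to0}\frac{\psi(x,X_t^*)}{t/\log|\log t|}=a_x\in[a_1,a_2],\qquad\Pp^x\text{-a.s.}
\end{equation}

We allow the following normalizations.

\begin{defn}\label{d:gauge}
(i) A \emph{gauge} is a function $\phi:M\times(0,\infty)\to(0,\infty)$ such that, for some $\beta>0$,
\begin{equation}\label{e:G}
\phi(y,s)\le\lambda^\beta\phi(x,r)\quad\text{whenever }\lambda\ge1\text{ and }d(x,y)+s\le\lambda r.
\end{equation}
(ii) A \emph{norming function} is a function $g:(0,\infty)\to(0,\infty)$ such that, for some $\gamma\in(0,1]$,
\[
(t/s)^\gamma\le g(t)/g(s)\le(t/s)^{1/\gamma}\quad\text{for all }0<s\le t.
\]
\end{defn}

These conditions do not involve the process. A gauge is continuous, and nondecreasing in $r$. Every nondecreasing $\phi(r)>0$ with $\phi(r)/r^\beta$ nonincreasing is a gauge, so slow variation is allowed. Under \eqref{A1} and \eqref{A2}, $\psi$ is locally comparable to a gauge; see Lemma \ref{l:app}. We fix a norming function $h$ with
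\[
h(t)=t/\log|\log t|\quad\text{near $0$ and near $\infty$}.
\]
For a nonnegative nondecreasing process $Z$ and a norming function $g$, define
\[
\crit_0(Z,g;\Pp):=\sup\Big\{a>0:\int_0^1\Pp\big(Z_t\le ag(t)\big)\frac{dt}t<\infty\Big\}\in[0,\infty],
\]
with $\sup\emptyset=0$. Define $\crit_\infty(Z,g;\Pp)$ in the same way with $\int_1^\infty$.

Our main result makes no further assumption on $X$.

\begin{thm}\label{t:main}
For every gauge $\phi$ and norming function $g$ there is a set $N$ of zero potential such that, for all $x\in M\setminus N$ and $\Pp^x$-almost surely,
\begin{equation}\label{e:main}
\liminf_{t\to0}\frac{\phi(x,X_t^*)}{g(t)}=\sup\Big\{a>0:\int_0^1\Pp^x\big(\phi(x,X^*_t)\le ag(t)\big)\frac{dt}t<\infty\Big\}.
\end{equation}
\end{thm}

Thus \eqref{A3} and \eqref{A4} can be replaced by a condition that is necessary and sufficient, and that involves only the law of the process from the given point.

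\begin{cor}\label{c:main}
Suppose that \eqref{A1} and \eqref{A2} hold on $U$. Let $a_x$ be the liminf in \eqref{e:CKL} and $a_x^*:=\crit_0(\psi(x,X^*),h;\Pp^x)$. Then $a_x\ge a_x^*\ge(2C_1C_2^2)^{-1}$ for all $x\in U$, and $a_x\le C_1C_2a_x^*$ for all $x\in U$ outside a set of zero potential. Outside this set, $0<a_x<\infty$ if and only if
\[
\int_0^1\Pp^x\big(\psi(x,X_t^*)\le ah(t)\big)\frac{dt}t=\infty\quad\text{for some }a>0.
\]
\end{cor}

One would like \eqref{e:main} to hold at every point. This is false. Even under \eqref{A1}--\eqref{A4} it can fail on a set that the process hits almost surely; see Example \ref{ex:exc}. The following overlap condition rules out such behavior, and it also works at infinity. Fix $x\in M$ and a nondecreasing function $\phi:(0,\infty)\to(0,\infty)$.

\medskip
\noindent\textbf{(H)} \emph{We have $\phi(r)\to0$ as $r\to0$ (resp.\ $\phi(r)\to\infty$ as $r\to\infty$), and there are $K\ge1$ and $c_0>0$ with the following property. For all small (resp.\ large) $r$, we have $\phi(2r)\le K\phi(r)$, and there are a time $T\le K\phi(r)$ and a measure $\nu$ on $M$ of mass $c_0$ such that}
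\[
\Pp^y\big(X_T\in\cdot\,,\ T<\tau_{B(x,Kr)}\big)\ge\nu(\cdot)\quad\text{for all }y\in B(x,r).
\]

\begin{thm}\label{t:overlap}
(i) If {\rm(H)} holds at zero, then
\[
\liminf_{t\to0}\frac{\phi(X_t^*)}{h(t)}=\crit_0(\phi(X^*),h;\Pp^x),\qquad\Pp^x\text{-a.s.}
\]
(ii) If {\rm(H)} holds at infinity and $X$ is conservative, then $b:=\crit_\infty(\phi(X^*(x)),h;\Pp^y)$ does not depend on $y$, and
\[
\liminf_{t\to\infty}\frac{\phi(X_t^*(x))}{h(t)}=b,\qquad\Pp^y\text{-a.s. for all }y\in M.
\]
\end{thm}

We next return to \eqref{e:CKL} at a prescribed point, with no overlap condition. Assumptions \eqref{A1} and \eqref{A3} turn out to be superfluous.

\begin{thm}\label{t:zero}
Let $x\in M$. Suppose that for all small $r$, \eqref{A2} and the upper bound in \eqref{A4} hold at $x$, and the lower bound in \eqref{A4} holds at all points of a neighborhood of $x$. Then there is a constant $c_x\in[C_7,C_5]$ such that
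\begin{equation}\label{e:zero}
\liminf_{t\to0}\frac{\psi(x,X_t^*+)}{t/\log|\log t|}=c_x,\qquad\Pp^x\text{-a.s.}
\end{equation}
\end{thm}

Here $\psi(x,r+)$ denotes the right limit in $r$. The counterpart at infinity is as follows.

\begin{thm}\label{t:infty}
Let $X$ be conservative and $o\in M$. Suppose that:
\begin{enumerate}
\item[(a)] $\psi(o,2r)\le C_2\psi(o,r)<\infty$ for all large $r$;
\item[(b)] for each $x\in M$, $C_1^{-1}\psi(o,r)\le\psi(x,r)\le C_1\psi(o,r)$ for all large $r$, depending on $x$;
\item[(c)] for some $R_\infty\ge1$, the bounds in \eqref{A4} hold whenever $r>R_\infty(1+d(o,x))$.
\end{enumerate}
Then for all $x,y\in M$,
\[
\frac{C_7}{C_1C_2}\le\liminf_{t\to\infty}\frac{\psi(o,X_t^*(x))}{t/\log\log t}\le2C_1C_2C_5,\qquad\Pp^y\text{-a.s.}
\]
\end{thm}

\begin{remark}
(i) Since $\psi(x,r)\le\psi(x,r+)\le C_2\psi(x,r)$, Theorem \ref{t:zero} contains \cite[Theorem 1.2]{CKL}. Both bounds on $c_x$ are attained by Brownian motion on $\R$, for which $C_5=C_7=\pi^2/8$. Neither the doubling in \eqref{A2} nor the lower bound in \eqref{A4} can be dropped; see Example \ref{ex:need}.

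(ii) Theorem 1.4 of \cite{CKL} assumes (a), together with (b) and (c) in the wider range $r>R_\infty(1+d(o,x))^\upsilon$, $\upsilon<1$. It also assumes the analogue of \eqref{A3} and a polynomial lower scaling bound for $\psi(o,\cdot)$. These assumptions imply conservativeness \cite[Proposition 5.1(ii)]{CKL}, so that theorem follows from Theorem \ref{t:infty} by inverting $\psi(o,\cdot)$. Theorem \ref{t:infty} also covers slowly varying $\psi$.

(iii) Let $\phi$ be doubling and let $\mu$ be a doubling measure. The near diagonal lower bounds (A4+) and (B4+) of \cite{CKL} say that the Dirichlet heat kernel satisfies
\[
p^{B(x,r)}(\phi(\eta r),y,z)\ge c_*/\mu(B(x,r)),\qquad y,z\in B(x,\eta^2r).
\]
Applied with radius $r/\eta^2$, they give the overlap in (H), with $\nu$ a multiple of $\mu|_{B(x,r)}$. So Theorem \ref{t:overlap} identifies the constant at every point in that setting.
\end{remark}

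The paper is organized as follows. Section \ref{s:sym} shows that for symmetric processes on doubling spaces, \eqref{A1} and \eqref{A2} alone give \eqref{e:CKL} almost everywhere. Section \ref{s:RE} gives the analogue of Theorem \ref{t:main} at infinity in stationary random environments. Section \ref{s:ex} contains the counterexamples.

The main theorems are proved in Section \ref{s:proof}. The proof of Theorem \ref{t:main} combines two classical devices. One is the decomposition according to the last occurrence of an event, familiar from random walks \cite{CF}. The other is a variant of the Marcinkiewicz integral of a closed set \cite[Chapter I]{St}, which we apply to the set of times spent by the path in a given set. The use of blocks $N<n\le2N$ in the proof of Theorem \ref{t:zero} follows \cite{CKL,KKW}. The Appendix collects consequences of \eqref{A1} and \eqref{A2}.

\medskip
\noindent\textbf{Notations}: We write $|F|$ for Lebesgue measure, and $f_1\asymp f_2$ if $f_1/f_2$ is bounded between two positive constants. A nondecreasing function $f$ of the radius is extended by $f(0)=f(0+)$ and $f(\infty)=\infty$. Constants $c,c_1,c_2,\dots$ are local to each proof.

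\section{Liminf LIL for symmetric Hunt processes}\label{s:sym}

In this section $M$ is locally compact, $\mu$ is a Radon measure on $M$, and $X$ is a $\mu$-symmetric Hunt process. We assume that every ball of radius $r\le1$ is covered by $N_0$ balls of radius $r/2$. This holds for every subset of $\R^d$. No condition is placed on the volume of balls, the jumps or the heat kernel.

\begin{thm}\label{t:sym}
If \eqref{A1} and \eqref{A2} hold on $U$, then \eqref{e:CKL} holds for $\mu$-a.e.\ $x\in U$, with $a_1,a_2$ depending only on $C_1,C_2,N_0$.
\end{thm}

\begin{proof}
The lower bound is in Corollary \ref{c:main}. A set $N$ of zero potential is $\mu$-null, because by symmetry $\int_N\Pp^x(X_t\in M)\mu(dx)=\int_M\Pp^x(X_t\in N)\mu(dx)=0$ for a.e.\ $t$.

Take $V$ and $\phi$ from Lemma \ref{l:app}. Countably many such $V$ cover $U$. By Theorem \ref{t:main}, it suffices to find $a=a(C_1,C_2,N_0)$ such that
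\[
I(y):=\int_0^1\Pp^y\big(\phi(y,X_t^*)\le ah(t)\big)\frac{dt}{t}=\infty\quad\text{for $\mu$-a.e.\ $y\in V$}.
\]
This will follow if $\int_GI\,d\mu=\infty$ for every compact $G\subset V$ with $\mu(G)>0$. Fix such a $G$.

For small $\lambda>0$ and $y\in G$, put $\rho(y):=\sup\{r:\phi(y,r)\le\lambda\}$. Then $\rho(y)>0$, $\phi(y,\rho(y))=\lambda$, and $\sup_G\rho\to0$ as $\lambda\to0$. By \eqref{e:G}, $\rho$ is $1$-Lipschitz. Choose a maximal family $\{x_i\}\subset G$ with $d(x_i,x_j)\ge(\rho_i\wedge\rho_j)/10$ for $i\ne j$, where $\rho_i=\rho(x_i)$. It is finite by compactness. Set
\[
G_i:=G\cap B(x_i,\rho_i/10),\qquad D_i:=B(x_i,\rho_i/4).
\]
The sets $G_i$ cover $G$. If $D_j$ meets $D_i$, then $3/5\le\rho_j/\rho_i\le5/3$. Hence all such $x_j$ lie in $B(x_i,\rho_i)$ and are $\rho_i/20$-separated. So no point belongs to more than $N_1:=N_0^6$ of the $D_i$. Moreover,
\begin{equation}\label{e:incl}
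B(y,\rho(y)/10)\subset D_i\subset B(y,\rho(y))\quad\text{for }y\in G_i.
\end{equation}
By \eqref{e:incl} and Lemma \ref{l:app}, there are $c_1,c_2\in(0,1)$, depending only on $C_1,C_2$, such that $\Pp^y(\tau_{D_i}>s)\ge c_2$ for $y\in G_i$ and $s:=c_1\lambda$.

The semigroup $P^{D_i}_t$ of the process killed on leaving $D_i$ is self-adjoint on $L^2(D_i,\mu)$; see \cite[Section 4.1]{FOT}. On $\bigoplus_iL^2(D_i,\mu)$ consider
\[
Q:=\bigoplus_iP_s^{D_i},\qquad f:=(\1_{G_i})_i,\qquad e:=(\1_{D_i})_i.
\]
We have $\|f\|^2\ge\mu(G)$. Since $G$ is compact, $\|e\|^2\le N_1\mu(\bigcup_iD_i)\le2N_1\mu(G)$ for small $\lambda$. Also $\langle Qf,e\rangle=\langle f,Qe\rangle\ge c_2\|f\|^2$. The Cauchy--Schwarz inequality gives $\|Qf\|^2\ge c_3\|f\|^2$ with $c_3:=c_2^2/(2N_1)$. By \eqref{e:incl} and Jensen's inequality for the spectral measure of $Q^2$, for all $k\ge1$,
\[
N_1\int_G\Pp^y\big(\phi(y,X^*_{2ks})\le\lambda\big)\mu(dy)\ge\langle f,Q^{2k}f\rangle\ge c_3^k\|f\|^2\ge c_3^k\mu(G).
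\]
Now take $a=\log(1/c_3)/(2c_1)$, $\lambda=ah(t)$ and $k=\lceil t/(2s)\rceil$. For small $t$ we have $c_3^k\ge c_3/|\log t|$, which is not integrable against $dt/t$. Thus $\int_GI\,d\mu=\infty$.
\end{proof}

\section{Liminf LILs at infinity in stationary random environments}\label{s:RE}

Let $(T_z)_{z\in\Z^d}$ be a measurable action of $\Z^d$ on a space $\Xi$ of environments. Let $c(\omega,z)\ge0$ be measurable with $\sum_zc(\omega,z)<\infty$. Under $\Pp^y_\omega$, the chain $X$ on $\Z^d$ starts at $y$ and jumps from $w$ to $w+z$ at rate $c(T_w\omega,z)$. We use the Euclidean metric.

Assume that $\mathbf Q$ is a probability measure on $\Xi$ such that, under $\overline\Pp:=\mathbf Q(d\omega)\Pp^0_\omega$, the chain does not explode and $\omega_t:=T_{X_t}\omega$ has law $\mathbf Q$ for all $t$. An example is the constant speed walk among stationary conductances of arbitrary range, when the total conductance at the origin is positive and integrable. In that case $\mathbf Q$ is the law of the environment weighted by this total conductance. We assume neither ellipticity, reversibility nor ergodicity.

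\begin{thm}\label{t:RE}
Let $\phi=\phi(r)$ be a gauge and $g$ a norming function. For $\mathbf Q$-a.e.\ $\omega$,
\[
\liminf_{t\to\infty}\frac{\phi(X_t^*)}{g(t)}=\crit_\infty(\phi(X^*),g;\Pp^0_\omega),\qquad\Pp^0_\omega\text{-a.s.}
\]
\end{thm}

The proof follows that of Theorem \ref{t:main} in Section \ref{s:proof}.

\section{Counterexamples}\label{s:ex}

\begin{example}\label{ex:exc}\textbf{(The exceptional set.)}
Let $T_k=\exp(-4^k)$, $p_k=1/(2k^2)$ and $\Sigma=\{0\}\cup\{\pm T_{k+1}:k\ge1\}$. We call the pair $\pm T_{k+1}$ level $k$. Let $Y$ be the Markov process on $\Sigma$ that stays at level $k$ for an exponential time with mean $T_k$ and then moves to level $k-1$, or to $0$ if $k=1$. On entering level $k$ it chooses the negative point with probability $p_k$. From $0$ it runs through the levels $\dots,3,2,1$, which is possible since $\sum_kT_k<\infty$.

Let $\sigma(y)=1/2$ for $y<0$ and $\sigma(y)=1$ otherwise. With an independent Brownian motion $W$, set
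\[
X_t=\Big(z+\int_0^t\sigma(Y_s)\,dW_s,\ Y_t\Big).
\]
This is a Feller process on $M=\R\times\Sigma$, which we equip with the maximum metric.

Let $r\le T_1$. A jump from level $k$ has size at most $2T_k$, so $J(x,M\setminus B(x,r))\le2/r$. Jumps from levels with $T_k>r/8$ occur at rate at most $8/r$, and before the first of them $Y$ moves by at most $r/2$. Given $Y$, the first coordinate is a Brownian motion run with a clock between $t/4$ and $t$. With $q(u):=\Pp(\sup_{s\le u}|W_s|<1)\asymp e^{-\pi^2u/8}$, we get
\[
e^{-8t/r}q(t/r^2)\le\Pp^x(\tau_{B(x,r)}>t)\le q(t/(4r^2))\quad\text{for all }x\in M,\ t>0.
\]
Hence $\psi(x,r)\asymp r^2$, and \eqref{A1}--\eqref{A4} hold on $M$.

Take $\phi(r)=r^2$, $g=h$ and $x=(z,0)$. Since $\sum_kp_k<\infty$, the first coordinate equals $z+W_t$ for small $t$, almost surely. By \eqref{e:chung}, the left side of \eqref{e:main} is at least $\pi^2/8$.

On the other hand, with probability at least $p_k/(2e)$, $Y$ enters level $k$ by time $4T_{k+1}$, chooses the negative point, and stays there for time at least $T_k$. On this event, for $t\in[T_k^2,T_k]$, we have $\sup_{s\le t}|Y_s|\le t^2$ and the clock is at most $t/4+4t^2$. So if $\pi^2/(32a)<\alpha<1$ and $k$ is large, then
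\[
\int_{T_k^2}^{T_k}\Pp^x\big((X^*_t)^2\le ah(t)\big)\frac{dt}t\ge cp_k\int_{T_k^2}^{T_k}|\log t|^{-\alpha}\frac{dt}t\ge c_1p_k4^{k(1-\alpha)}\to\infty.
\]
The right side of \eqref{e:main} is therefore at most $\pi^2/32$. Thus \eqref{e:main} fails on $\R\times\{0\}$, a set that $X$ hits from every starting point.
\end{example}

\begin{example}\label{ex:need}\textbf{(The assumptions of Theorem \ref{t:zero}.)}
Uniform motion $X_t=X_0+t$ on $\R$ satisfies all the assumptions except the lower bound in \eqref{A4}, and the liminf in \eqref{e:zero} is infinite.

Next let $M=\{0\}\cup\{2^{-k}:k\ge0\}$, with $1$ absorbing. For $k\ge1$, let $X$ wait at $2^{-k}$ for an exponential time with mean $T_k=\exp(-e^{e^k})$ and then jump to $2^{-k+1}$. From $0$ it runs through all these states. The exit time from a small ball near $0$, started at the center, is a sum of independent exponential variables. Its mean is at most twice the largest of their means. So \eqref{A4} holds near $0$, and $\psi(0,0+)=0$.

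By the Borel--Cantelli lemma, $\Pp^0$-a.s.\ the state $2^{-k}$ is left before time $kT_k$ for all large $k$. While $X_t=2^{-k}$, we then have
\[
\psi(0,X_t^*+)/h(t)\ge k^{-1}\log|\log(kT_k)|\to\infty.
\]
So the doubling in \eqref{A2} cannot be dropped.
\end{example}

\section{Proofs of the main theorems}\label{s:proof}

We treat the two regimes together. The \emph{endpoint} is $0$ or $\infty$, and $\sT$ denotes an interval $(0,t_0)$ or $(t_0,\infty)$ accordingly. We write $\crit$ for $\crit_0$ or $\crit_\infty$, and all lower limits are taken at the endpoint.

Times $t_1<\dots<t_k$ are \emph{$\Lambda$-separated} if $t_{i+1}\ge\Lambda t_i$ for all $i$. If $f\ge0$ is measurable and $\sum_if(t_i)\le c$ for all $\Lambda$-separated times in $\sT$, then
\begin{equation}\label{e:sumint}
\int_\sT f(t)\frac{dt}t=\int_1^\Lambda\sum_{n\in\Z:\,u\Lambda^n\in\sT}f(u\Lambda^n)\frac{du}u\le c\log\Lambda.
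\end{equation}

We begin with the easy half of all our formulas.

\begin{lem}\label{l:easy}
If $Z$ is a nonnegative nondecreasing process, then $\liminf Z_t/g(t)\ge\crit(Z,g;\Pp)$, $\Pp$-a.s.
\end{lem}

\begin{proof}
Let $0<a<\crit(Z,g;\Pp)$ and $0<q<1$. Almost surely, $\{t\in\sT:Z_t\le ag(t)\}$ has finite measure with respect to $dt/t$. If $Z_t\le qag(t)$, then $Z_s\le ag(s)$ for all $s\in[q^\gamma t,t]$, and this interval has measure $\gamma\log(1/q)$. Hence such $t$ cannot accumulate at the endpoint.
\end{proof}

The next lemma is the Marcinkiewicz-type estimate.

\begin{lem}\label{l:gap}
Let $F\subset[0,\infty)$ be measurable, $0<\eps<1$ and $S,T>0$. Set
\[
F_t:=\big\{u\in F\cap[0,T]:\ |F\cap[u+(1-\eps)t,u+t]|=0\big\}.
\]
Then $\int_0^S|F_t|\,dt/t\le(S+T)/\eps$.
\end{lem}

\begin{proof}
Let $F^*$ be the support of the measure $\1_F(u)\,du$, so that $|F\setminus F^*|=0$. Let $(\alpha_j,\alpha_j+\ell_j)$ be the components of $(0,S+T)\setminus F^*$. If $t\le S$ and $u\in F_t\cap F^*$, then the interval $(u+(1-\eps)t,u+t)$ lies in one of these components, and $u$ does not. For that component, $\ell_j\ge\eps t$ and $u\in[\alpha_j-t,\alpha_j]$. Thus $|F_t|\le t\,\#\{j:\ell_j\ge\eps t\}$. Integration against $dt/t$ gives at most $\sum_j\ell_j/\eps\le(S+T)/\eps$.
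\end{proof}

Replacing $(\phi,g)$ by $(\phi^{1/\beta},g^{1/\beta})$ raises both sides of \eqref{e:main} to the power $1/\beta$. In Theorems \ref{t:main} and \ref{t:RE} we may therefore assume $\beta=1$. Then $\phi(x,r)/r$ is nonincreasing, so $\phi(x,\cdot)$ is subadditive. Also $\phi(y,s)\le\phi(x,s+d(x,y))$.

The process $Z_t:=\phi(X_0,X_t^*)$ is adapted, nondecreasing and right-continuous. Since $X_s^*\circ\theta_v\le X^*_{v+s}+X_v^*$, it satisfies
\begin{equation}\label{e:shift}
Z_s\circ\theta_v\le\phi(X_0,X^*_{v+s}+2X_v^*)\le Z_{v+s}+2Z_v.
\end{equation}

\begin{lem}\label{l:last}
Let $0<a<a'$. There are $\eps\in(0,1/4)$ and $\Lambda>1$ with the following property. Let
\[
E:=\Big\{\inf_{s\in\sT}Z_s/g(s)<a'\Big\},
\]
and let $G\subset M$ be a closed set with $\Pp^y(E)\le1/2$ for all $y\in G$. Put
\[
V_t:=\{X_v\notin G\text{ for a.e.\ }v\in[(1-\eps)t,t]\}.
\]
Then for all $x\in M$,
\[
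\int_\sT\Pp^x\big(Z_t\le ag(t)\big)\frac{dt}t\le2\log\Lambda+\int_\sT\Pp^x(V_t)\frac{dt}t.
\]
\end{lem}

\begin{proof}
Choose $\eps\in(0,1/4)$ and $\Lambda\ge1/\eps$ such that $a(1+2\Lambda^{-\gamma})<a'(1-2\eps)^{1/\gamma}$. Define
\[
\sigma_t:=\inf\{v\ge(1-\eps)t:X_v\in G\},\qquad B_t:=\{\sigma_t\le t,\ Z_{\sigma_t}\le ag(t)\}\in\sF_{\sigma_t}.
\]
Then $\{Z_t\le ag(t)\}\setminus V_t\subset B_t$. Since $G$ is closed, $X_{\sigma_t}\in G$ on $B_t$. By the strong Markov property, the event $B_t':=B_t\setminus\theta_{\sigma_t}^{-1}E$ satisfies $\Pp^x(B_t')\ge\Pp^x(B_t)/2$.

Let $t,t'\in\sT$ with $t'\ge\Lambda t$, and put $s=(1-2\eps)t'$. Then $t<s<t'$, so $s\in\sT$. On $B_t\cap B_{t'}$ we have $\sigma_t+s\le(1-\eps)t'\le\sigma_{t'}$. Hence \eqref{e:shift} gives
\[
Z_s\circ\theta_{\sigma_t}\le Z_{\sigma_{t'}}+2Z_{\sigma_t}\le a(1+2\Lambda^{-\gamma})g(t')<a'g(s).
\]
Thus $B_t\cap B_{t'}\subset\theta_{\sigma_t}^{-1}E$, and so $B_t'$ and $B'_{t'}$ are disjoint. It follows that $\sum_i\Pp^x(B_{t_i})\le2$ for all $\Lambda$-separated times in $\sT$. Apply \eqref{e:sumint} to $f(t)=\Pp^x(\{Z_t\le ag(t)\}\setminus V_t)$.
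\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:main}.}
For positive rationals $a<a'$ and $t_0$, let $\sT=(0,t_0)$, let $E$ be as in Lemma \ref{l:last}, and set
\begin{equation}\label{e:N}
N(a,a',t_0):=\Big\{x:\ \int_\sT\Pp^x\big(Z_t\le ag(t)\big)\frac{dt}t=\infty,\quad\Pp^x(E)\le\tfrac12\Big\}.
\end{equation}
The infimum defining $E$ may be taken over rational $s$, so this set is Borel. Let $N$ be the union of these countably many sets.

By Blumenthal's zero-one law, $L:=\liminf_{t\to0}Z_t/g(t)$ is $\Pp^x$-a.s.\ constant. By Lemma \ref{l:easy}, $L\ge\crit_0(Z,g;\Pp^x)$. If the inequality is strict, choose rationals $a<a'$ strictly between the two numbers. Then $\Pp^x(E)\to0$ as $t_0\to0$, so $x\in N$. Hence \eqref{e:main} holds off $N$.

It remains to show that $N(a,a',t_0)$ has zero potential. Let $G$ be a closed subset of it. By Lemma \ref{l:last},
\[
w(x):=\int_0^{t_0}\Pp^x(V_t)\frac{dt}t=\infty\quad\text{for all }x\in G.
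\]
Apply Lemma \ref{l:gap} to $F=\{u:X_u\in G\}$ and take expectations. By the Markov property, for all $z\in M$ and $T>0$,
\[
\E^z\int_0^T\1_G(X_u)\,w(X_u)\,du\le\frac{t_0+T}\eps<\infty.
\]
Therefore $\E^z\int_0^T\1_G(X_u)\,du=0$. A finite Borel measure on a metric space is inner regular with respect to closed sets. So the same holds with $N(a,a',t_0)$ in place of $G$. \qed

\begin{remark}
The proof uses only that $Z$ is an adapted, nondecreasing, right-continuous functional of the path with $Z_s\circ\theta_v\le Z_{v+s}+2Z_v$. In particular, Theorem \ref{t:main} also holds for $Z_t=f(\operatorname{diam}\{X_s:s\le t\})$, where $f\ge0$ is any nondecreasing right-continuous function. No doubling is needed there.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{t:RE}.}
Let $L:=\liminf_{t\to\infty}Z_t/g(t)$. By \eqref{e:shift}, $L\circ\theta_v\le L$. Both variables have the same law under $\overline\Pp$, so they are equal a.s. For $a'>0$ put $u(\omega):=\Pp^0_\omega(L>a')$. L\'evy's zero-one law gives $u(\omega_n)\to\1_{\{L>a'\}}$ a.s. Each $\omega_n$ has law $\mathbf Q$, so $u\in\{0,1\}$ $\mathbf Q$-a.e. Hence $L$ is $\Pp^0_\omega$-a.s.\ constant for $\mathbf Q$-a.e.\ $\omega$.

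As in the preceding proof, it now suffices to show that $\mathbf Q(G)=0$, where $G\subset\Xi$ is defined as in \eqref{e:N} with $\sT=(t_0,\infty)$ and $\Pp^0_\omega$ in place of $\Pp^x$. For fixed $\omega$, apply Lemma \ref{l:last} to the set $\{y\in\Z^d:T_y\omega\in G\}$. This is allowed because $\Pp^y_\omega(E)=\Pp^0_{T_y\omega}(E)$. We obtain $\int_0^\infty\Pp^0_\omega(V_t)\,dt/t=\infty$ for all $\omega\in G$, where
\[
V_t=\{\omega_v\notin G\text{ for a.e.\ }v\in[(1-\eps)t,t]\}.
\]
On the other hand, Lemma \ref{l:gap} with $F=\{u:\omega_u\in G\}$ and stationarity give
\[
T\int_G\int_0^S\Pp^0_\omega(V_t)\frac{dt}t\,\mathbf Q(d\omega)\le\frac{S+T}\eps.
\]
Divide by $T$, and let $T\to\infty$ and then $S\to\infty$. This shows that $\mathbf Q(G)=0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:overlap}.}
In this proof $Z_t:=\phi(X_t^*(x))$ and $L:=\liminf Z_t/h(t)$. The center $x$ is fixed, so
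\begin{equation}\label{e:max}
Z_{v+s}=Z_v\vee(Z_s\circ\theta_v).
\end{equation}
Let $0<a<a'$. Suppose that $\Pp^x(L>a')>0$ in case (i), or that $\Pp^y(L>a')>0$ for some $y$ in case (ii). We claim that $\crit(Z,h;\Pp^y)\ge a$, for $y=x$ in case (i) and for all $y$ in case (ii). Together with Lemma \ref{l:easy}, this proves the theorem.

There is a point $z$ with $\Pp^z(L>a')>1-c_0/4$. In case (i), take $z=x$ and use Blumenthal's law. In case (ii), \eqref{e:max} and conservativeness give $L=L\circ\theta_v$ a.s., so $\Pp^{X_n}(L>a')\to1$ on $\{L>a'\}$ by L\'evy's zero-one law. Choose $\sT$ such that $E:=\{\inf_{s\in\sT}Z_s/h(s)<a'\}$ satisfies $\Pp^z(E)\le c_0/2$. Fix $q\in(0,1)$ with $ah(t)<a'h(qt)$ for all $t$.

Let $t_1<\dots<t_k$ be $\Lambda$-separated times in $\sT$, and put
\[
r_i:=2\sup\{r:\phi(r)\le ah(t_i)\},\qquad A_i:=\{Z_{t_i}\le ah(t_i)\}\subset\{X_{t_i}\in B(x,r_i)\}.
\]
After shrinking $\sT$, (H) applies to $r_i$ and gives $T_i$ and $\nu_i$. By doubling, $\phi(Kr_i)\le ch(t_i)$. Since $h(t)/t\to0$, we may shrink $\sT$ further so that $T_i\le t_i$ and $z\in B(x,r_i)$. We then fix $\Lambda$ so large that
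\[
\phi(Kr_i)\le ah(t_j),\qquad t_i<qt_j,\qquad 2t_i+qt_j\le t_j\qquad\text{for }j>i.
\]

Let $E_i:=\{Z_{qt_j}\le ah(t_j)\text{ for some }j>i\}$. By \eqref{e:max},
\[
\{T_i<\tau_{B(x,Kr_i)}\}\cap\theta_{T_i}^{-1}E_i\subset E,\qquad\Pp^z\text{-a.s.}
\]
So (H), applied at $z$, gives $\int\Pp^w(E_i)\nu_i(dw)\le c_0/2$. Applying (H) again, we get
\[
\Pp^w(\theta_{T_i}^{-1}E_i^c)\ge c_0/2\quad\text{for all }w\in B(x,r_i).
\]
Hence $A_i':=A_i\setminus\theta_{t_i+T_i}^{-1}E_i$ satisfies $\Pp^y(A_i')\ge(c_0/2)\Pp^y(A_i)$. For $j>i$, \eqref{e:max} shows that $A_j\subset\theta^{-1}_{t_i+T_i}E_i$. The events $A_i'$ are therefore disjoint, and $\sum_i\Pp^y(A_i)\le2/c_0$. The claim follows from \eqref{e:sumint}. \qed

\medskip

Theorems \ref{t:zero} and \ref{t:infty} rest on the following proposition. Its proof selects radii at which $\psi$ is nearly flat and an early large displacement is unlikely. This selection replaces \eqref{A1} and \eqref{A3}.

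\begin{prop}\label{p:one}
Fix $x\in M$ and write $\psi(r)=\psi(x,r)$. Suppose that $\psi(r)\to0$ as $r\to0$ (resp.\ $\psi(r)\to\infty$ as $r\to\infty$). Suppose also that for all $r$ near the endpoint, $\psi(2r)\le D\psi(r)<\infty$ and the upper bound in \eqref{A4} holds at $x$. Let $L:=\liminf\psi(X_t^*+)/h(t)$.

(i) We have $\crit(\psi(X^*+),h;\Pp^x)\ge C_7$. In particular, $L\ge C_7$, $\Pp^x$-a.s.

(ii) Suppose in addition that for some $K\ge1$ and all $r$ near the endpoint, the lower bound in \eqref{A4} holds with radius $r$ at every point of $B(x,r/K)$. Then for each $\eta>0$,
\[
\Pp^x\big(L\le(1+\eta)C_5\big)\ge c(\eta,C_6,C_7)>0.
\]
\end{prop}

\begin{proof}
Write $\tau_r=\tau_{B(x,r)}$.

(i) The event $\{\psi(X_t^*+)<ah(t)\}$ lies in the increasing union of the events $\{\tau_r\ge t\}$ over those $r$ with $\psi(r)<ah(t)$. For $t$ near the endpoint, its probability is therefore at most $ce^{-C_7t/(ah(t))}=c|\log t|^{-C_7/a}$. This is integrable against $dt/t$ if $a<C_7$.

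(ii) The upper bound in \eqref{A4} gives $\E^x[\tau_r^2]\le C_*\psi(r)^2$, where $C_*\ge1$ depends only on $C_6,C_7$. Choose $\eps\in(0,1/4)$ with
\[
\frac{(1+\eps)^2}{(1-\eps)(1-3\eps)}\le1+\eta.
\]
Fix integers $\ell\ge C_*/\eps^2$ and $m\ge K$ with $D^{1/m}\le1+\eps$. Let $\lambda_n=\exp(-n^{1+\eps})$ at zero and $\lambda_n=\exp(n^{1+\eps})$ at infinity, and put $s_n=\lambda_n/n$. Below, $n$ is large.

\emph{Step 1: choice of radii.} By doubling there is $\bar r$ with $\lambda_n/D\le\psi(\bar r)\le\lambda_n$. The events $\{(6m)^{-j}\bar r\le X^*_{s_n}<(6m)^{1-j}\bar r\}$, $1\le j\le\ell$, are disjoint. So for some $\rho_n=(6m)^{-j}\bar r$,
\begin{equation}\label{e:rho}
\Pp^x(\rho_n\le X^*_{s_n}<6m\rho_n)\le1/\ell.
\end{equation}
Since $\psi(6m\rho_n)\le D\psi(3m\rho_n)$, one of the radii $r_n=3i\rho_n$, $m\le i<2m$, satisfies
\begin{equation}\label{e:flat}
\psi(r_n+3\rho_n)\le(1+\eps)\psi(r_n).
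\end{equation}
By doubling, $\psi(r_n)\asymp\lambda_n$.

\emph{Step 2: good starting positions.} Let
\[
\xi_n:=\1_{\{X^*_{s_n}<\rho_n\}}\E^{X_{s_n}}[\tau_{r_n}]=\E^x\big[(\tau_{r_n}-s_n)\1_{\{X^*_{s_n}<\rho_n\}}\,\big|\,\sF_{s_n}\big].
\]
On $\{\tau_{r_n}>s_n\}$ we have $X^*_{s_n}<6m\rho_n$. Hence \eqref{e:rho} and the Cauchy--Schwarz inequality give
\[
\psi(r_n)\le s_n+\E^x[\xi_n]+\eps\psi(r_n).
\]
Thus $\E^x[\xi_n]\ge(1-2\eps)\psi(r_n)$, while $\E^x[\xi_n^2]\le C_*\psi(r_n)^2$. By the Cauchy--Schwarz inequality again,
\[
\Gamma_n:=\{\xi_n\ge(1-3\eps)\psi(r_n)\}\in\sF_{s_n}\quad\text{satisfies}\quad\Pp^x(\Gamma_n)\ge\kappa:=\eps^2/C_*.
\]

On $\Gamma_n$, the point $y=X_{s_n}$ lies in $B(x,\rho_n)\subset B(x,r_n/K)$, and
\[
B(x,r_n)\subset B(y,r_n+\rho_n)\subset B(x,r_n+2\rho_n).
\]
In particular, $\psi(y,r_n+\rho_n)\ge(1-3\eps)\psi(r_n)$. Set
\[
t_n:=(1-\eps)(1-3\eps)C_5^{-1}\psi(r_n)\log n,\qquad A_n:=\{X^*_{t_n}\le r_n+2\rho_n\}.
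\]
The lower bound in \eqref{A4} at $y$ yields
\begin{equation}\label{e:cond}
\Pp^x(A_n\,|\,\sF_{s_n})\ge C_4e^{-C_5}n^{-(1-\eps)}\quad\text{on }\Gamma_n.
\end{equation}

\emph{Step 3: infinitely many successes.} The intervals $[s_n,t_n]\subset[\lambda_n/n,n\lambda_n]$ are pairwise disjoint for large $n$. Let
\[
p=C_4e^{-C_5}(2N)^{-(1-\eps)},\qquad H_N=\sum_{N<n\le2N}\1_{\Gamma_n}.
\]
Using \eqref{e:cond} and conditioning successively, starting with the latest interval, we obtain
\[
\E^x\Big[(1-p)^{-H_N}\prod_{N<n\le2N}\1_{A_n^c}\Big]\le1.
\]
Since $H_N\le N$ and $\E^x[H_N]\ge\kappa N$, we have $\Pp^x(H_N\ge\kappa N/2)\ge\kappa/2$. Therefore
\[
\Pp^x\Big(\bigcup_{N<n\le2N}A_n\Big)\ge\frac\kappa2-(1-p)^{\kappa N/2}\longrightarrow\frac\kappa2\quad\text{as }N\to\infty.
\]
So with probability at least $\kappa/2$, infinitely many $A_n$ occur. On $A_n$, \eqref{e:flat} gives $\psi(X^*_{t_n}+)\le(1+\eps)\psi(r_n)$. Also $\log|\log t_n|\sim(1+\eps)\log n$. Hence $L\le(1+\eta)C_5$ whenever infinitely many $A_n$ occur.
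\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:zero}.}
The liminf is a.s.\ constant by Blumenthal's law. By Proposition \ref{p:one}, this constant lies in $[C_7,(1+\eta)C_5]$ for every $\eta>0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:infty}.}
Let $y\in M$. By (a) and (b), $\psi(y,\cdot)$ is finite and doubling for large $r$. It tends to infinity because $X$ is conservative. By (c), Proposition \ref{p:one} applies at $y$ with $K=2R_\infty$.

Under $\Pp^y$ we have $X_t^*\to\infty$ and $|X_t^*(x)-X_t^*|\le d(x,y)$. So by (a) and (b), for large $t$,
\[
(C_1C_2)^{-1}\le\frac{\psi(o,X_t^*(x))}{\psi(y,X_t^*+)}\le C_1C_2.
\]
Let $L$ be the liminf in the theorem. Proposition \ref{p:one} with $\eta=1$ shows that $L\ge C_7/(C_1C_2)$, $\Pp^y$-a.s., and that $\Pp^y(L\le2C_1C_2C_5)\ge c$, where $c>0$ does not depend on $y$.

As in \eqref{e:max}, $L=L\circ\theta_n$ a.s. Thus $\Pp^y(L\le2C_1C_2C_5\,|\,\sF_n)\ge c$ for all $n$. L\'evy's zero-one law completes the proof. \qed

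\medskip
\noindent\textbf{Proof of Corollary \ref{c:main}.}
By Lemma \ref{l:app}(ii), the upper bound in \eqref{A4} holds at each $x\in U$ for small $r$, with $C_7=(2C_1C_2)^{-1}$. Since $\psi(x,r+)\le C_2\psi(x,r)$, Lemma \ref{l:easy} and Proposition \ref{p:one}(i) give $a_x\ge a_x^*\ge C_7/C_2$.

Next take $V$ and $\phi$ from Lemma \ref{l:app}. By Theorem \ref{t:main}, for $x\in V$ outside a set of zero potential,
\[
a_x\le\liminf_{t\to0}\frac{\phi(x,X_t^*)}{h(t)}=\crit_0(\phi(x,X^*),h;\Pp^x)\le C_1C_2a_x^*.
\]
Countably many such sets $V$ cover $U$. \qed

\section{Appendix}\label{s:app}

\begin{lem}\label{l:app}
Suppose that \eqref{A1} and \eqref{A2} hold on $U$, and let $C=C_1C_2$ and $\beta=\log_2C_2$. For each $x_0\in U$ there are $r_0>0$ and a gauge $\phi$ with exponent $\beta$ such that, for all $x\in V:=B(x_0,r_0)\subset U$ and $0<r\le r_0$:

(i) $\psi(x,r)\le\phi(x,r)\le C\psi(x,r)$;

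(ii) $\Pp^x\big(\tau_{B(x,r)}\ge u\psi(x,r)\big)\le2e^{-u/(2C)}$ for all $u>0$, and
\[
\Pp^x\big(\tau_{B(x,r)}>\psi(x,r)/2\big)\ge(8C^2)^{-1}.
\]
\end{lem}

\begin{proof}
Choose $r_0$ so that \eqref{A1} and \eqref{A2} apply at all points of $B(x_0,2r_0)$ and all radii up to $3r_0$.

(i) For $x\in M$ and $r>0$ define
\[
\phi(x,r):=\sup_{z\in V,\ 0<s\le r_0}\psi(z,s)\Big(1\wedge\frac r{s+d(x,z)}\Big)^\beta.
\]
This is positive, and it is finite by \eqref{A1} and \eqref{A2}. If $\lambda\ge1$ and $d(x,y)+r'\le\lambda r$, then
\[
1\wedge\frac{r'}{s+d(y,z)}\le1\wedge\frac{r'+d(x,y)}{s+d(y,z)+d(x,y)}\le\lambda\Big(1\wedge\frac r{s+d(x,z)}\Big).
\]
So $\phi$ is a gauge.

Let $x\in V$ and $r\le r_0$. Taking $(z,s)=(x,r)$ gives $\phi(x,r)\ge\psi(x,r)$. For general $(z,s)$, put $R=r\vee(s+d(x,z))\le3r_0$. Then
\[
\psi(z,s)\le\psi(z,R)\le C_1\psi(x,R)\le C(R/r)^\beta\psi(x,r),
\]
which gives the upper bound.

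(ii) Let $\tau=\tau_{B(x,r)}$. For $y\in B(x,r)$ we have $\E^y[\tau]\le\psi(y,2r)\le C\psi(x,r)$. Kac's moment formula $\E^y[\tau^k]=k\,\E^y\int_0^\tau\E^{X_s}[\tau^{k-1}]\,ds$ and induction give $\E^x[\tau^k]\le k!\,(C\psi(x,r))^k$. Hence $\E^x[e^{\tau/(2C\psi(x,r))}]\le2$, which implies the first estimate. The second follows from the case $k=2$ and the Paley--Zygmund inequality.
\end{proof}

\end{document}
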